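\documentclass[amsmath,amssymb,11pt,onecolumn,nofootinbib]{revtex4}

\begin{document}

\title{Thermodynamics of a Black Hole in Phantom Cosmology with Back-Reaction and Entropy Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Studies of the generalized second law (GSL) for a black hole accreting phantom energy usually neglect back-reaction, give the fluid the temperature of a horizon, or do both. We make neither assumption. We first use an exact family of geodesic perfect-fluid solutions describing a black hole in a flat FRW universe that ends in a Big Rip. In this family the GSL with the Bekenstein-Hawking entropy can hold up to the rip if and only if $w\le-3$, on event horizons and apparent horizons alike, and we find how much fluid entropy is needed. Without the black hole it fails for every $w<-1$. We answer the same question for power-law, logarithmic and Tsallis-type entropies. We then derive the exact condition which the GSL places on the mass, for any phantom perfect fluid and any entropy-area relation. If the entropy grows with the area, a fluid of negative entropy and pressure $p$ requires $M\le(32\pi|p|)^{-1/2}$. This bound is sharp and has a version without symmetry. A phantom fluid of positive entropy cannot be accreted at any mass, contrary to earlier estimates.
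\end{abstract}

\maketitle

\section{Introduction}

Black hole horizons \cite{bek,haw} and cosmological horizons \cite{gh} carry an entropy fixed by their area $A=4\pi R^2$. We denote it by $F(R)$. In units $c=G=\hbar=1$ the Bekenstein-Hawking law is
\begin{equation}\label{bh}
F=\frac A4=\pi R^2 .
\end{equation}
The generalized second law (GSL) asserts that the entropy of the horizons, added to that of the matter which they do not hide, never decreases \cite{bek}.

Quantum effects are expected to modify (\ref{bh}). Entanglement of excited fields across the horizon suggests a power-law correction \cite{das}. We need only its derivative $F_R=dF/dR$,
\begin{equation}\label{pl}
F_R=2\pi R\Big[1-\frac\alpha2\Big(\frac R{r_c}\Big)^{2-\alpha}\Big],\qquad\alpha>0,
\end{equation}
where $r_c$ is a cross-over length. The counting of horizon states suggests a logarithmic correction \cite{km},
\begin{equation}\label{lg}
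F=\frac A4+\beta\log\frac A4+\gamma,\qquad F_R=2\pi R+\frac{2\beta}R .
\end{equation}
Entropies proportional to $A^\delta$ have also been proposed \cite{tc,barrow}.

Phantom energy, for which $\rho+p<0$, is a severe test of the GSL. It makes the cosmological horizon shrink, typically towards a Big Rip \cite{ckw}, and it lowers the mass of a black hole \cite{bde}. Izquierdo and Pav\'on \cite{ip} found that a black hole in such a universe violates the GSL. Sadjadi \cite{sad} showed that a lower fluid temperature can avoid this, but noted that the test approximation breaks down near the rip. De Freitas Pacheco and Horvath \cite{ph} and Lima et al.\ \cite{lima} obtained a critical mass below which a phantom fluid of positive entropy could be accreted. Jamil, Momeni, Bamba and Myrzakulov \cite{jmbm} added the corrections (\ref{pl}) and (\ref{lg}). They wrote the GSL as an inequality on the event and apparent horizons, and gave mass bounds for (\ref{lg}) and for $\alpha=1,\dots,5$. Their analysis, extended to a closed universe in \cite{sj}, assumes a test fluid in thermal equilibrium with the horizons.

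Nouicer \cite{nou} included back-reaction through a generalized McVittie metric. That metric needs a heat flux and its horizons merge before the rip \cite{gao}, and his GSL condition neglects the black hole horizon. Recently Cruz et al.\ \cite{cruz} dropped thermal equilibrium in a homogeneous universe whose Friedmann equation is matched to the entropy. They found that the area law always violates the GSL near a Big Rip.

We consider a black hole surrounded by a self-gravitating phantom perfect fluid. The fluid carries a conserved entropy current, so no temperature has to be postulated. As in \cite{jmbm}, the corrections change the horizon entropy but not the Einstein equations. We obtain three results. First, in an exact family of solutions the black hole can rescue the area law up to the rip, and this is possible precisely for $w\le-3$. Second, in the same family we determine which corrected entropies satisfy the GSL near the rip. Third, for an arbitrary phantom fluid we replace the mass bounds of \cite{ph,lima,jmbm} by an exact necessary and sufficient condition, and we extend the resulting upper bound to horizons without symmetry.

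The paper is arranged as follows. Section II contains the entropy balance and the exact solution. Section III treats the Bekenstein-Hawking entropy on event and apparent horizons, and Section IV treats the corrected entropies. Section V derives the constraints on the mass. The last section summarizes the results and their limits.

\section{Basic Equations}

\subsection{Entropy Balance}

In coordinates comoving with a perfect fluid, a spherically symmetric metric is
\begin{equation}\label{metric}
ds^2=-N^2dt^2+\frac{R'^2}{\Gamma^2}d\chi^2+R^2d\Omega^2 .
\end{equation}
A dot denotes $\partial_t$, a prime denotes $\partial_\chi$, and $d/dt$ is taken along a horizon. With $U=\dot R/N$, the Einstein equations give \cite{ms}
\begin{equation}\label{ms}
\Gamma^2=1+U^2-\frac{2m}R,\qquad\dot m=-4\pi pR^2\dot R,\qquad m'=4\pi\rho R^2R' .
\end{equation}
The flow of a perfect fluid is adiabatic, $\nabla_\mu(su^\mu)=0$. Hence the entropy per unit label,
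\begin{equation}
\varsigma=4\pi R^2R's/\Gamma ,
\end{equation}
depends on $\chi$ alone. Both signs of the entropy density $s$ are used for phantom energy \cite{ph,gs}, and we allow both.

We label the black hole horizon by $\epsilon=-1$ and the cosmological horizon by $\epsilon=+1$. The total entropy is
\begin{equation}\label{stot}
S_{tot}=F(R_-)+F(R_+)+S_d,\qquad S_d=\int_{\chi_-}^{\chi_+}\varsigma\,d\chi .
\end{equation}
Let $V=(R'/N\Gamma)\,d\chi/dt$ be the velocity of a horizon relative to the fluid. Its radius changes at the rate $U+\Gamma V$ per unit proper time of the fluid. Therefore
\begin{equation}\label{sig}
\frac{dS_{tot}}{dt}=\sum_\epsilon N\Sigma_\epsilon,\qquad
\Sigma_\epsilon=F_R\,(U+\Gamma V)+4\pi\epsilon R^2sV .
\end{equation}
The GSL in the form used in \cite{jmbm} is $dS_{tot}/dt\ge0$. A slice can also be advanced near one horizon only. If the law is to hold for such slicings too, each $\Sigma_\epsilon$ must be non-negative. We call this stronger statement the \emph{local GSL}.

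An event horizon is null and has $V=-\epsilon$. An apparent horizon has $R=2m$ and $U=\epsilon\Gamma$. Differentiating $R=2m$ along it and using (\ref{ms}) gives $\epsilon+V=8\pi R^2(\rho V-\epsilon p)$. This yields the known velocity \cite{bbgv,hmm}
\begin{equation}\label{vel}
V=\epsilon\,\frac{1+8\pi R^2p}{8\pi R^2\rho-1},\qquad
U+\Gamma V=\epsilon\Gamma\,\frac{8\pi R^2(\rho+p)}{8\pi R^2\rho-1}.
\end{equation}

\subsection{A Black Hole in a Phantom Universe}

Take a flat FRW background with scale factor $a(t)$ and
\begin{equation}
H=\frac{\dot a}a>0,\qquad w=-1-\frac{2\dot H}{3H^2}<-1,\qquad H\to\infty\ \text{ as }\ t\to t_s\le\infty .
\end{equation}
Since $H$ increases,
\begin{equation}\label{Ieta}
I\equiv\int_t^{t_s}\frac{dt}{a^3}\le\frac1{3Ha^3},\qquad
\eta\equiv\int_t^{t_s}\frac{dt}a\le\frac1{Ha}.
\end{equation}

We place a black hole in this universe using geodesic flows with flat slices, $N=\Gamma=1$. These solutions are known \cite{szafron,bsp}. Their pressure is homogeneous, $p=3wH^2/8\pi$, as for dark energy with zero sound speed in its rest frame \cite{crem,lsv}. The Einstein equations reduce to (\ref{ms}) with $m=R\dot R^2/2$. The equation for $\dot m$ is then linear in $Y=R^{3/2}$, namely $\ddot Y=-6\pi pY$, and it is solved by $a^{3/2}$ and $a^{3/2}I$. Using the coefficient of $a^{3/2}$ as the label $\chi$, we have
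\begin{equation}\label{sol}
R=a\,\psi^{2/3},\qquad\psi=\chi+\tfrac32\,g(\chi)I(t)>0 .
\end{equation}
We take $g$ and $\varsigma$ smooth, with $g\ge0$ and with $g,g'$ bounded, and we assume
\[
g_0=g(0)>0,\qquad\varsigma_0=\varsigma(0)\ne0 .
\]
Shells with $\chi<0$ are crushed before $t_s$, and shells with $\chi>0$ survive. We call $\chi=0$ the marginal shell. The condition $g_0>0$ says that it has non-zero area. If $g=0$ and $\varsigma\propto\chi$ for large $\chi$, the exterior is exactly FRW.

It is convenient to define
\begin{equation}\label{defs}
x=HR,\qquad z=g\sqrt{\frac H{a^3}},\qquad y=\frac z{\sqrt x},\qquad
j=1+\tfrac32g'I,\qquad h=1-\frac{g'}{ja^3H}.
\end{equation}
Differentiating (\ref{sol}) and using the last equation of (\ref{ms}) gives
\begin{equation}\label{kin}
\dot R=x-y,\qquad R'=\frac{2aj}{3\psi^{1/3}},\qquad
\dot R'=\frac{R'}{2R}\,(3hx-\dot R),\qquad 8\pi\rho=3hH\frac{\dot R}R .
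\end{equation}
By (\ref{Ieta}), $j\to1$ and $h\to1$ uniformly as $t\to t_s$, so there is no shell crossing at late times. Since $\dot R\le x$, we have $8\pi(\rho+p)\le3H^2(h+w)$. For constant $w$ the fluid is therefore phantom everywhere at late times. The relation $p=w\rho$ holds only far from the hole, and $\rho$ is negative on infalling shells.

On a late slice $\dot R'>0$, and $\dot R$ runs from $-\infty$ at the singularity to $+\infty$. So there is exactly one apparent horizon $\dot R=\epsilon$ of each kind, and the singularity is covered by trapped spheres.

The event horizons bound the past of the marginal shell. They are the radial light rays with $V=-\epsilon$ on which $\chi\to0$ as $t\to t_s$. Such rays exist by Peano's theorem applied to $d\chi/d\eta=3\epsilon\psi^{1/3}/2j$ at $\eta=\chi=0$, with the right-hand side set to zero for $\psi\le0$. Along them
\begin{equation}\label{ray}
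\frac{d\psi}{d\eta}=\frac32\Big(\epsilon\psi^{1/3}+\frac g{a^2}\Big),\qquad\psi\big|_{\eta=0}=0,
\end{equation}
and the term $g/a^2$ keeps $\psi$ positive for $\eta>0$. The estimates below hold for any such ray.

We measure the fluid entropy by the dimensionless number
\begin{equation}
q=-\frac\varsigma{4\pi gj},\qquad q_0=-\frac{\varsigma_0}{4\pi g_0},
\end{equation}
which is positive when $s<0$. Then $4\pi R^2s=-6\pi qRy$, and on either type of horizon (\ref{sig}) becomes
\begin{equation}\label{master}
\Sigma_\epsilon=F_R\frac{dR}{dt}-6\pi\epsilon\,qRyV,\qquad\frac{dR}{dt}=x-y+V .
\end{equation}

\section{GSL with Bekenstein-Hawking Entropy}

\subsection{A Necessary Condition for Any Expansion History}

Let $\bar g=\sup g$. On an apparent horizon $HR\le1+\bar g\,a^{-3/2}R^{-1/2}$. On an event horizon, integration of (\ref{ray}) gives $\psi\le\frac32\eta\psi^{1/3}+\frac32\bar gI$. Here we used that $\psi$ grows with $\eta$ when $\epsilon=+1$, and that the first term of (\ref{ray}) is negative when $\epsilon=-1$. With (\ref{Ieta}), both cases lead to
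\begin{equation}\label{apriori}
R_\pm\le\frac3H+\frac1a\Big(\frac{2\bar g}H\Big)^{2/3}.
\end{equation}
Thus $R_\pm\to0$ and $\chi_\pm\to0$, and so $S_{tot}\to0$.

A non-decreasing function which tends to zero cannot be positive. At late times $\psi'=j\ge1/2$, so $\chi_+-\chi_-\le2\psi_+=2(R_+/a)^{3/2}$. If the GSL holds up to $t_s$, we must therefore have $\varsigma_0<0$ and
\begin{equation}\label{nec}
\pi R_+^2\le\text{const}\times(R_+/a)^{3/2},\qquad\text{that is,}\qquad a^3R_+\le\text{const}.
\end{equation}

Now suppose that $w(t)\ge w_0>-3$ at late times. On the apparent horizon $R_+\ge1/H$. On the event horizon (\ref{ray}) gives $R_+\ge a\eta$. Since $\dot H\le3H^2$, during a time $1/(6H)$ the Hubble rate at most doubles and $a$ grows by at most $e^{1/3}$. Hence $a\eta\ge e^{-1/3}/(6H)$. In both cases (\ref{nec}) requires $a^3/H$ to be bounded. However,
\begin{equation}
\frac{d\log(a^3/H)}{d\log a}=\frac32(w+3)\ge\frac32(w_0+3)>0,
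\end{equation}
and $a\to\infty$ because $d\log H/d\log a\le3$. So the GSL fails on every final time interval. This covers Little Rip histories, for which $w\to-1$, as well as Big Rips.

For the rest of this section and in Section IV we take $w$ constant and put
\begin{equation}
\nu=\frac2{|1+w|},\qquad\tau=t_s-t,\qquad a=\tau^{-\nu/3},\qquad H=\frac\nu{3\tau}.
\end{equation}
The cases $w>-3$, $w=-3$ and $w<-3$ correspond to $\nu>1$, $\nu=1$ and $\nu<1$. As $\tau\to0$, the sign $\simeq$ means that a ratio tends to one, and $\asymp$ means that it stays between two positive constants. For $\nu\le1$, (\ref{apriori}) gives
\begin{equation}\label{small}
\psi_\pm=O(\tau^{1+\nu}),\qquad\chi_\pm=O(\tau^{1+\nu}).
\end{equation}
For $\nu=1$, $z$ tends to the constant $z_0=g_0/\sqrt3$. To describe this case we define $v_\pm(z)$ as the positive roots of $v_\pm^3\mp v_\pm=z$, and set
\begin{equation}\label{Q}
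Q(z)=\frac{v_+^4+v_-^4}{4z(v_++v_-)} .
\end{equation}

\subsection{Use of Event Horizons}

Here (\ref{ray}) and (\ref{master}) read
\begin{equation}\label{ev}
\frac{d\psi}{d\tau}=\frac32\big(\epsilon\tau^{\nu/3}\psi^{1/3}+g\tau^\nu\big),\qquad
\Sigma_\epsilon=F_R\frac{dR}{dt}+6\pi qRy,\qquad\frac{dR}{dt}=x-y-\epsilon .
\end{equation}

\emph{Case $\nu<1$.} By (\ref{small}), the first term in $d\psi/d\tau$ is $O(\tau^{(1+2\nu)/3})=o(\tau^\nu)$. On both horizons we get
\[
\psi\simeq\frac{3g_0\tau^{1+\nu}}{2(1+\nu)},\qquad
\frac yx=\frac g{a^3H\psi}\to\frac{2(1+\nu)}\nu .
\]
Also $x\to\infty$, so $dR/dt\simeq-(2+\nu)x/\nu$. With $F=\pi R^2$,
\begin{equation}\label{ev1}
\Sigma_\epsilon=\frac{2\pi Rx}\nu\big[\,6(1+\nu)q_0-(2+\nu)+o(1)\,\big].
\end{equation}
The bracket changes sign at $q_0=(2+\nu)/[6(1+\nu)]=w/[3(w-1)]$.

\emph{Case $\nu=1$.} The function $\kappa=\psi/\tau^2$ is positive and bounded, and it obeys
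\[
\tau\frac{d\kappa}{d\tau}=\tfrac32\big(\epsilon\kappa^{1/3}+g_0\big)-2\kappa+o(1).
\]
Apart from the $o(1)$ term, the right-hand side has one positive zero $\kappa_\epsilon$. It is positive on $[0,\kappa_\epsilon)$ and negative beyond. If $\kappa$ differed from $\kappa_\epsilon$ by a fixed amount at arbitrarily small $\tau$, it would become unbounded or negative as $\tau$ decreases. Hence $\kappa\to\kappa_\epsilon$. Since $x=\kappa^{2/3}/3$, the limit satisfies $\sqrt x\,(4x-\epsilon)=z_0$. That is, $\sqrt x\to v_\epsilon(2z_0)/2$, and $dR/dt\to-3x$. Adding the two horizons,
\begin{equation}\label{ev2}
\frac{dS_{tot}}{dt}=\frac{3\pi z_0(v_++v_-)}H\big[\,q_0-Q(2z_0)+o(1)\,\big],\qquad v_\pm=v_\pm(2z_0).
\end{equation}

\emph{Case $\nu>1$.} On the cosmological horizon $R_+\ge a\eta=3\tau/(3+\nu)$, so $y\to0$. Equation (\ref{ev}) can be written $d(\psi^{2/3})/d\tau=\tau^{\nu/3}(1+y)$. It follows that
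\begin{equation}\label{ev3}
R_+\simeq\frac{3\tau}{3+\nu},\qquad\frac{dR_+}{dt}\to-\frac3{3+\nu},\qquad R_+y\asymp\tau^{(1+\nu)/2}.
\end{equation}

On the black hole horizon we compare $\psi$ with $B=\lambda^3\tau^{2\nu}$ for small $\tau$. Both vanish at $\tau=0$. If $\lambda>g_0$, then $d\psi/d\tau<0$ wherever $\psi>B$, so $\psi$ cannot rise above $B$. If $0<\lambda<g_0$, then wherever $\psi<B$ we have $d\psi/d\tau\ge\text{const}\times\tau^\nu>dB/d\tau$, so $\psi$ cannot fall below $B$. Thus $\psi\simeq g_0^3\tau^{2\nu}$, and
\begin{equation}\label{ev4}
R_-\simeq\frac{g_0^2}{a^3},\qquad y\to1,\qquad\frac{dR_-}{dt}\to0,\qquad\Sigma_-\simeq6\pi q_0R_- .
\end{equation}
Moreover $dR_-/dt<0$. Indeed, since $\rho+p<0$, the Raychaudhuri equation makes $R$ a convex function of the affine parameter, and a positive convex function which ends at zero is decreasing.

\subsection{Use of Apparent Horizons}

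Now $y=x-\epsilon$, and (\ref{vel}) and (\ref{kin}) give
\begin{equation}\label{ap}
\sqrt x\,(x-\epsilon)=z,\qquad V=\frac{1-3|w|x^2}{3hx-\epsilon},\qquad
\frac{dR}{dt}=-\frac{3x(|w|x-\epsilon h)}{3hx-\epsilon}.
\end{equation}
The fluid term in (\ref{master}) is
\begin{equation}\label{D}
D_\epsilon=\frac{6\pi\epsilon q}H\,\frac{x(x-\epsilon)(3|w|x^2-1)}{3hx-\epsilon},\qquad\frac{dS_d}{dt}=D_++D_- .
\end{equation}
Note that $z\asymp\tau^{(\nu-1)/2}$ on both horizons.

\emph{Case $\nu<1$.} On both horizons $x\simeq z^{2/3}\to\infty$ and $dR/dt\simeq-|w|x$. The leading parts of $D_+$ and $D_-$ cancel, so we need the next order. Squaring the first equation of (\ref{ap}) gives $x^3=z^2+2\epsilon x^2-x$. Hence
\[
\frac{x(x-\epsilon)(3|w|x^2-1)}{3x-\epsilon}=|w|\Big(x^3-\frac23\epsilon x^2\Big)+O(x)
=|w|\Big(z^2+\frac43\epsilon x^2\Big)+O(x).
\]
By (\ref{small}), $q$, $g$ and $h$ differ from $q_0$, $g_0$ and $1$ by $O(\tau^{1+\nu})$. Replacing them by these values costs $O(x^3\tau^{1+\nu})=o(x^2)$, because $x\asymp\tau^{(\nu-1)/3}$. The $z^2$ terms then cancel in the sum, and
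\begin{equation}\label{ap1}
\frac{dS_d}{dt}\simeq\frac{16\pi|w|q_0x^2}H,\qquad
\frac{dS_{tot}}{dt}=\frac{4\pi|w|x^2}H\big[\,4q_0-1+o(1)\,\big].
\end{equation}

\emph{Case $\nu=1$.} Here $\sqrt x\to v_\epsilon=v_\epsilon(z_0)$ and $dR/dt\to-3x$, while $HD_\epsilon\to6\pi\epsilon q_0z_0v_\epsilon(3v_\epsilon^2+\epsilon)$. Using $v_+^3-v_-^3=v_++v_-$, we find $dS_d/dt\simeq24\pi q_0z_0(v_++v_-)/H$ and
\begin{equation}\label{ap2}
\frac{dS_{tot}}{dt}=\frac{24\pi z_0(v_++v_-)}H\big[\,q_0-Q(z_0)+o(1)\,\big].
\end{equation}

\emph{Case $\nu>1$.} Now $z\to0$. On the cosmological horizon $x-1\simeq z$, so
\begin{equation}\label{ap3}
R_+\simeq\frac1H,\qquad\frac{dR_+}{dt}\to-\frac3\nu,\qquad D_+\simeq3\pi(3|w|-1)\frac{q_0z}H .
\end{equation}
On the black hole horizon $x\simeq z^2$, $V\to1$ and $dR_-/dt\simeq-3x<0$, so (\ref{ev4}) holds again.

For $\nu>1$ and either type of horizon, the fluid term is $O(\tau^{(1+\nu)/2})$. It cannot balance the loss of cosmological horizon entropy, which is of order $\tau$. We have obtained the following.

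\medskip
\noindent\textbf{Result 1.} \emph{Consider the solution (\ref{sol}) with constant $w$ and $F=\pi R^2$, and use either the event horizons or the apparent horizons. If $-3<w<-1$, then $dS_{tot}/dt<0$ near the rip. If $w\le-3$, then near the rip $dS_{tot}/dt>0$ for $q_0>q_*$ and $dS_{tot}/dt<0$ for $q_0<q_*$, where $q_*$ is given by}
\[
\begin{array}{c|cc}
&\quad\text{event horizons}\quad&\quad\text{apparent horizons}\quad\\\hline
w<-3&w/[3(w-1)]&1/4\\
w=-3&Q(2z_0)&Q(z_0)
\end{array}
\]
\emph{The failure for $w>-3$ extends to every history with $w(t)\ge w_0>-3$ at late times.}
\medskip

Without a black hole, the cosmological horizon has $R\asymp\tau$ and encloses the entropy $4\pi sR^3/3$, of order $\tau^{3+\nu}$. This is negligible beside $\pi R^2$, and the GSL fails for every $w<-1$, as found in \cite{cruz}. The black hole changes the outcome because the two horizons close in on a comoving sphere rather than on a comoving point. Much more fluid is then trapped between them.

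For $w<-3$ and $q_0>q_*$, (\ref{ev1}) shows that each event horizon satisfies the local GSL. Since these surfaces are null, the law then holds near the rip in every slicing. For $-3<w<-1$ and $s<0$, (\ref{ev4}) shows that the hole disappears with $M\simeq g_0^2/(2a^3)$ while obeying the GSL on its own horizon. The violation in this range occurs at the cosmological horizon.

\section{GSL with Entropy Corrections}

\subsection{General Entropy Function}

The geometry does not depend on $F$. For both types of horizon, Section III has shown that
\begin{align}
\nu\le1:&\quad R_\pm\asymp\tau^{(2+\nu)/3},\quad-\frac{dR_\pm}{dt}\asymp\tau^{(\nu-1)/3},\quad\frac1{q_0}\frac{dS_d}{dt}\asymp\tau^{(1+2\nu)/3},\label{sum1}\\
\nu>1:&\quad R_+\asymp\tau,\quad-\frac{dR_+}{dt}\asymp1,\quad\frac1{q_0}\frac{dS_d}{dt}\asymp\tau^{(1+\nu)/2}.\label{sum2}
\end{align}
In the second case we also have $R_-\asymp\tau^\nu$ and $0<-dR_-/dt=o(1)$.

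Suppose that
\begin{equation}\label{class}
F_R\simeq C\,R^{2\delta-1}\quad\text{as }R\to0,\qquad C\ne0,
\end{equation}
with $\delta$ real. Both horizon terms $F_R\,dR/dt$ have the sign of $-C$, while the fluid term has the sign of $q_0$.

For $\nu\le1$, the ratio of the horizon terms to the fluid term is of order $\tau^{2(\delta-1)(2+\nu)/3}$. For $\nu>1$, the ratio of the cosmological horizon term to the fluid term is of order $\tau^{2\delta-(3+\nu)/2}$. In that case the black hole term is smaller than the cosmological one if $\delta\ge1/2$, and otherwise it only reinforces a term which already dominates. Comparing exponents gives the following.

\medskip
\noindent\textbf{Result 2.} \emph{For the solution (\ref{sol}) with constant $w$ and an entropy obeying (\ref{class}), define}
\begin{equation}
\delta_*=\max\Big\{1,\ \frac{1+3w}{4(1+w)}\Big\}.
\end{equation}
\emph{On either type of horizon, the GSL holds near the rip if and only if $C<0$ when $\delta<\delta_*$, and if and only if $s<0$ when $\delta>\delta_*$. When $\delta=1$ and $C=2\pi$, the constant-$w$ statements of Result 1 apply unchanged.}
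\medskip

The last assertion holds because the two horizon terms have the same sign. A factor $1+o(1)$ in $F_R$ therefore does not affect (\ref{ev1}), (\ref{ev2}), (\ref{ap1}) or (\ref{ap2}).

For the Tsallis and Barrow entropies $F\propto A^\delta$ with $s<0$, the GSL holds for $\delta>\delta_*$ and fails for $\delta<\delta_*$. Without a black hole the fluid entropy is of order $\tau^{3+\nu}$, so the critical exponent is $(3+\nu)/2=(1+3w)/[2(1+w)]$. For $w\ge-3$ the black hole exactly halves it.

\subsection{Power-Law Correction}

For $\alpha>2$, (\ref{pl}) has $\delta=2-\alpha/2<1$ and $C=-\pi\alpha r_c^{\alpha-2}<0$. The GSL holds near the rip for every $w<-1$ and for either sign of $s$. For $\alpha=2$ the horizon entropy is constant, and the GSL holds if and only if $s<0$. For $0<\alpha<2$ we have $\delta=1$ and $C=2\pi$. The correction then makes no difference near the rip, and the GSL requires $w\le-3$.

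\subsection{Logarithmic Correction}

For $\beta\ne0$, (\ref{lg}) has $\delta=0$ and $C=2\beta$. The GSL holds near the rip if and only if $\beta<0$, whatever $w$ and the fluid entropy may be. The correction is small on any horizon with $\pi R^2\gg|\beta|$. For $|\beta|$ of order one this rescue is therefore a Planck-scale effect, unlike the one in Result 1.

\section{Phantom Energy Accretion: Exact Constraints on the Mass}

We now leave the solution (\ref{sol}) and allow any spherical flow of a perfect fluid with $\rho+p<0$, $p<0$ and $s\ne0$. The equation of state and the chemical potential are arbitrary. All quantities are evaluated on the black hole apparent horizon, whose mass is $M=R/2$. We assume $8\pi R^2\rho<1$. By (\ref{ms}), this says that the horizon has trapped spheres just inside it and untrapped spheres just outside it on the comoving slice. Define
\begin{equation}
\Theta=\frac{\Gamma(\rho+p)}s ,
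\end{equation}
the redshifted enthalpy per unit entropy. Inserting (\ref{vel}) into (\ref{sig}) gives
\begin{equation}\label{exact}
\Sigma_-=\frac{4\pi R^2s}{1-8\pi R^2\rho}\,\big[P(M)-1\big],\qquad
P(M)=\Theta\frac{dF}{dM}+32\pi|p|M^2 .
\end{equation}
By (\ref{vel}), the fluid enters the hole ($V>0$) exactly when $32\pi|p|M^2<1$. Since $\Theta$ and $s$ have opposite signs, we can read off the following.

\medskip
\noindent\textbf{Result 3.} \emph{The local GSL holds on the black hole apparent horizon if and only if $P(M)\le1$ for $s<0$, and $P(M)\ge1$ for $s>0$. If $dF/dM\ge0$, then a phantom fluid with $s>0$ cannot be accreted at any mass, and one with $s<0$ requires}
\begin{equation}\label{univ}
M\le\frac1{\sqrt{32\pi|p|}} .
\end{equation}

In a stationary test flow, Bernoulli's theorem makes $\Theta$ constant along the flow. It equals the distant fluid temperature $T$ when the chemical potential vanishes. Neglecting the term in $p$, the condition for $s<0$ becomes $T\,dF/dM\le1$, so the hole must be hotter than the fluid. A similar comparison of temperatures for ordinary matter appears in \cite{lnn}. For a test fluid of negative temperature, the violation was noticed in \cite{gs}.

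Result 3 disagrees with \cite{ph,lima,jmbm}, where a fluid with $s>0$ can be accreted below a critical mass. Those works use the balance $\Delta M=-\frac12(1+w)\mathcal V\Delta\rho$ in a cavity of volume $\mathcal V$. Conservation of the total energy gives $\Delta M=-\mathcal V\Delta\rho$ instead. With this balance their calculation yields $\Delta S=[dF/dM-s/(\rho+p)]\Delta M$, in agreement with the test limit of (\ref{exact}). The extra factor $(1+w)/2$ is negative, and it reverses the sign of the fluid term.

In the next three subsections we take $s<0$ and solve $P(M)\le1$ for given horizon values of $\Theta$ and $p$.

\subsection{Using Bekenstein-Hawking Entropy}

Here $P=8\pi\Theta M+32\pi|p|M^2$, and the condition is
\begin{equation}
M\le M_c=\frac1{4\pi\Theta+\sqrt{16\pi^2\Theta^2+32\pi|p|}} .
\end{equation}
In the solution (\ref{sol}) with constant $g$ and $\varsigma$, this can be written in terms of $H$. From (\ref{master}) and (\ref{ap}),
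\begin{equation}
\Sigma_-=\frac{6\pi R(1+x)}{1+3x}\Big[\,q(1-3|w|x^2)-\frac{x(1+|w|x)}{1+x}\Big],\qquad x=2HM .
\end{equation}
The bracket decreases with $x$ and has one positive zero $x_*$. The local GSL therefore holds exactly for $M\le x_*/(2H)$. Every value of $x$ occurs for some $g$. As $q\to\infty$ we have $3|w|x_*^2\to1$, which is equality in (\ref{univ}). The bound (\ref{univ}) is thus sharp.

\subsection{Using Logarithmic Entropy}

Now $P=\Theta(8\pi M+2\beta/M)+32\pi|p|M^2$, and the critical masses are the positive roots of
\begin{equation}
32\pi|p|M^3+8\pi\Theta M^2-M+2\beta\Theta=0 .
\end{equation}
For $\beta<0$, $P$ increases from $-\infty$ to $\infty$, so there is a single upper bound. For $\beta>0$, $P$ is strictly convex and diverges at both ends. The allowed masses then fill the closed interval between the two positive roots, and no mass is allowed if there are no such roots. Since $8\pi M+2\beta/M\ge8\sqrt{\pi\beta}$, no mass is allowed when $8\Theta\sqrt{\pi\beta}\ge1$.

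\subsection{Using Power-Law Corrected Entropy}

For any real $\alpha>0$,
\begin{equation}
P=8\pi\Theta M-4\pi\alpha\Theta\Big(\frac2{r_c}\Big)^{2-\alpha}M^{3-\alpha}+32\pi|p|M^2 .
\end{equation}
Descartes' rule of signs, which also holds for real exponents, bounds the number of positive roots of $P-1$ by the number of sign changes in its coefficients. Together with the behaviour at $M\to0$ and $M\to\infty$, it gives the following cases.

\begin{itemize}
\item For $\alpha\ge2$ there is one sign change, and the condition is a single upper bound $M\le M_c$. For $\alpha=2$, $M_c$ is the right-hand side of (\ref{univ}).
\item For $1<\alpha<2$ the signs are $-,+,-,+$. The allowed masses form an interval $(0,M_1]$, possibly with one further interval $[M_2,M_3]$.
\item For $0<\alpha<1$ the signs are $-,+,+,-$. At most one bounded interval of masses is excluded.
\item For $\alpha=1$, $P$ is quadratic. There is a single upper bound if $4|p|r_c\ge\Theta$. Otherwise at most one bounded interval is excluded.
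\end{itemize}

\subsection{Beyond Spherical Symmetry}

Let the horizon be foliated by topological spheres with future null normals $\ell$ (outgoing) and $n$ (ingoing), whose expansions satisfy $\theta_\ell=0$ and $\theta_n<0$. We normalize the normals by
\[
\ell\cdot n=-1,\qquad-u\cdot\ell=-u\cdot n=\gamma_u/\sqrt2 ,
\]
where $\gamma_u\ge1$ is the Lorentz factor of the fluid along the sphere. Let the spheres evolve along $X=f_1\ell+f_2n$ with $f_2>0$, so that the horizon shrinks everywhere.

The condition that $\theta_\ell$ stays zero is the standard variation formula \cite{bf,ams}
\begin{equation}\label{var}
-\nabla^2f_2+2\omega\cdot\nabla f_2+\big(K+\nabla\cdot\omega-|\omega|^2-8\pi T_{\ell n}\big)f_2=f_1W,
\qquad W=-8\pi T_{\ell\ell}-|\sigma_\ell|^2 .
\end{equation}
Here $K$ is the Gauss curvature, $\omega$ is the connection form of the normal bundle, and $\sigma_\ell$ is the shear. For a perfect fluid,
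\[
T_{\ell\ell}=\tfrac12(\rho+p)\gamma_u^2,\qquad T_{\ell n}=T_{\ell\ell}-p .
\]
We divide (\ref{var}) by $f_2$, integrate over the sphere and use the Gauss-Bonnet theorem. This gives the identity
\begin{equation}\label{ident}
\oint\Big[\Big(\frac{f_1}{f_2}-1\Big)W-8\pi p-|\sigma_\ell|^2+|\omega-\nabla\log f_2|^2\Big]dA=4\pi .
\end{equation}

Along $X$, the area element changes at the rate $f_2\theta_n$. The exterior loses fluid entropy at the rate $s\gamma_u(f_1-f_2)/\sqrt2$ per unit area. A slice can be advanced near any single point of the sphere, so the local GSL is the pointwise inequality
\begin{equation}\label{point}
\frac{dF}{dA}f_2\theta_n-\frac{s\gamma_u}{\sqrt2}(f_1-f_2)\ge0 .
\end{equation}
If $s>0$ and $dF/dA\ge0$, this forces $f_1\le f_2$, so no fluid enters the hole anywhere. If $s<0$, it gives $f_1/f_2-1\ge\sqrt2\,(dF/dA)|\theta_n|/(\gamma_u|s|)$.

Assume now that $W\ge0$, meaning that the phantom flux outweighs the flux of gravitational waves at each point. This is automatic in spherical symmetry. Substituting into (\ref{ident}), we obtain the following.

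\medskip
\noindent\textbf{Result 4.} \emph{On a shrinking horizon with $s<0$ and $W\ge0$, the local GSL implies}
\begin{equation}\label{nosym}
\oint\Big[\frac{dF}{dA}\frac{\sqrt2\,|\theta_n|W}{\gamma_u|s|}-8\pi p-|\sigma_\ell|^2+|\omega-\nabla\log f_2|^2\Big]dA\le4\pi .
\end{equation}
\emph{If $dF/dA\ge0$, the mass $M=\sqrt{A/16\pi}$ therefore obeys}
\begin{equation}\label{nosym2}
32\pi M^2\Big\langle-p-\frac{|\sigma_\ell|^2}{8\pi}\Big\rangle\le1,
\end{equation}
\emph{where the brackets denote the average over the horizon.}
\medskip

In spherical symmetry $|\theta_n|=2\sqrt2\,\Gamma/R$ and $W=4\pi|\rho+p|$, and (\ref{nosym}) reduces exactly to $P(M)\le1$. The integration leading to (\ref{ident}) is the one used in geometric area bounds for marginally trapped surfaces \cite{hsn,ams,sen}. The new ingredient is (\ref{point}). In the spherical case the geometric bound is $4\pi R^2(\rho+|p|)\le1$, which is weaker than (\ref{univ}) because $|p|>\rho$.

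\section{Conclusion}

We have examined the GSL for a black hole in phantom cosmology with full back-reaction and without assuming thermal equilibrium. For geodesic flows with flat slices, the Bekenstein-Hawking entropy can satisfy the GSL up to the Big Rip precisely when $w\le-3$. The fluid entropy must then be negative and sufficiently large in magnitude. For $-3<w<-1$, which includes the values of observational interest, the law fails at the cosmological horizon. It is restored near the rip by a logarithmic correction with $\beta<0$ or a power-law correction with $\alpha>2$. For a fluid of negative entropy it is also restored by $\alpha=2$, or by an entropy $A^\delta$ with $\delta>\delta_*$.

For an arbitrary spherical phantom flow, the local GSL at the black hole is equivalent to a single inequality for $P(M)$. It gives the critical masses for the logarithmic correction and for all $\alpha$. It also gives the sharp bound (\ref{univ}), which does not depend on the temperature or on the form of a non-decreasing horizon entropy.

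Results 1 and 2 have been proved only for the family (\ref{sol}). We do not know whether the threshold $w=-3$ persists with pressure gradients or curved slices, and we have not decided the borderline case $q_0=q_*$, nor the case $\delta=\delta_*$ for a general entropy. Results 3 and 4 need no particular solution, although Result 4 assumes $W\ge0$.

\end{document}
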